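\documentclass[12pt]{amsart}
\usepackage{fullpage,tikz}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Framing Triangulations of Planar DAGs by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exIntro}[thmIntro]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\Delta}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tail}{tail}
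\DeclareMathOperator{\head}{head}

\begin{document}

\begin{abstract}
Berggren proved that the layering-cliques of a strongly planar balanced DAG index a unimodular triangulation of its unit flow polytope. We give a short, self-contained proof. After flows are replaced by their partial sums along vertical lines, two layerings are compatible exactly when they differ by a $0/1$ vector, and the decomposition of a flow is found by rounding. The framing triangulation is therefore a piece of the Freudenthal triangulation, and in particular it is regular. The same coordinates give a short construction of the framing poset.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The unit flows on a directed acyclic graph (DAG) form a lattice polytope whose triangulations can often be described by paths in the graph. For a DAG with one source and one sink, Danilov, Karzanov, and Koshevoy~\cite{DKK} obtained a regular unimodular triangulation from each \emph{framing}, and von Bell and Ceballos~\cite{vBC} ordered its maximal simplices into a lattice.

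Berggren~\cite{Ber25} carried this theory over to \emph{strongly planar balanced} DAGs $\G$, which may have many sources and sinks. There the lattice points of the unit flow polytope $\F_\G(1)$ are the indicator vectors of \emph{layerings}, or noncrossing systems of paths joining the sources to the sinks. A set $K$ of pairwise compatible layerings is a \emph{layering-clique}, and $\D_1(K)$ is the convex hull of its indicator vectors. Section~\ref{sec:back} gives the definitions. Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{thmIntro}[{\cite[\S4]{Ber25}; Theorem~\ref{thm:main} and Corollary~\ref{cor:flows}}]\label{thm:A}
Let $\G$ be a strongly planar balanced DAG. As $K$ ranges over the layering-cliques of $\G$, the sets $\D_1(K)$ form a unimodular triangulation of $\F_\G(1)$. Each flow on $\G$ is, in exactly one way, a positive combination of the indicator vectors of a layering-clique, and the coefficients are integers if the flow is integral.
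\end{thmIntro}

This is the \emph{framing triangulation} of $\F_\G(1)$. The original proof extends $\G$ to a DAG with one source and one sink and applies the theorem of~\cite{DKK}. It then shows that only routes from the $i$th source to the $i$th sink occur, regroups these routes into layerings, and proves by cases that the regrouping is unique.

We replace all of these steps by a change of coordinates. The \emph{height} of an edge is the total flow passing on or above it. Heights of unit flows can be rounded without leaving the polytope, and two layerings are compatible exactly when their heights differ by a $0/1$ vector. Theorem~\ref{thm:A} then comes from the identity
\[
x=\int_0^1\lfloor x+\theta\rfloor\,d\theta ,
\]
applied to all heights at once. The proof uses no outside result and treats real flows directly. It also gives regularity, which is left open in~\cite[\S4]{Ber25}.

\begin{thmIntro}[{Theorem~\ref{thm:main} and Proposition~\ref{prop:regular}}]
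In height coordinates, the framing triangulation consists of the simplices of the Freudenthal triangulation that lie in the polytope. It is regular.
\end{thmIntro}

The second main result of~\cite{Ber25} concerns adjacent maximal simplices. In height coordinates it follows by taking a coordinatewise minimum and maximum.

\begin{thmIntro}[{\cite[\S\S5--6]{Ber25}; Theorem~\ref{thm:moves} and Corollary~\ref{cor:poset}}]
Adjacent maximal layering-cliques differ by a rotation, a shuffle, or a realignment. The downward moves generate a partial order on the maximal layering-cliques.
\end{thmIntro}

\begin{exIntro}
For the DAG of Figure~\ref{fig:ex}, the only nonconstant heights are the flows through $\alpha$ and $\beta$. They identify $\F_\G(1)$ with the square $[0,2]^2$, whose nine lattice points are the layerings. Adding $\theta\in[0,1)$ to both coordinates of $(\frac32,\frac14)$ and rounding down gives $(1,0)$, then $(2,0)$, then $(2,1)$, on intervals of lengths $\frac12,\frac14,\frac14$. These three layerings form the shaded layering-clique, and the three lengths are the coefficients of the flow.
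\end{exIntro}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,.4)--(1,1)--(0,1.6) (5,.4)--(4,1)--(5,1.6);
\draw (1,1) to[bend left=55] node[above]{$\alpha$} (2.5,1);
\draw (1,1) to[bend right=55] (2.5,1);
\draw (2.5,1) to[bend left=55] node[above]{$\beta$} (4,1);
\draw (2.5,1) to[bend right=55] (4,1);
\foreach \x/\y in {0/.4,0/1.6,1/1,2.5/1,4/1,5/.4,5/1.6} \fill (\x,\y) circle (1.6pt);
\node[left] at (0,.4) {$s_1$}; \node[left] at (0,1.6) {$s_2$};
\node[right] at (5,.4) {$t_1$}; \node[right] at (5,1.6) {$t_2$};
\begin{scope}[shift={(7,0)}]
\fill[gray!30] (1,0)--(2,0)--(2,1)--cycle;
\draw (0,0) grid (2,2);
\draw (0,0)--(2,2) (1,0)--(2,1) (0,1)--(1,2);
\fill (1.5,.25) circle (1.4pt);
\end{scope}
\end{tikzpicture}
\caption{A DAG and its framing triangulation in height coordinates.}
\label{fig:ex}
\end{figure}

Section~\ref{sec:back} fixes the definitions, and Section~\ref{sec:tri} proves the triangulation results. Section~\ref{sec:poset} treats the framing poset. Section~\ref{sec:future} discusses the limits of the method.

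We close with the work nearest to ours. Berggren~\cite{Ber26} has since constructed framing triangulations of all integer flow polytopes and recovered the planar ones as a special case. That proof also starts from~\cite{DKK} and regroups routes into layerings, and it does not treat regularity. Gonz\'alez D'Le\'on, Hanusa, and Yip~\cite{DHY} treat netflow vectors with a single negative entry.

Our tools are classical. Heights are the face potentials of planar flow theory~\cite{KNK,FK}. M\'esz\'aros, Morales, and Striker~\cite{MMS}, crediting Postnikov, used them to identify planar flow polytopes having one source and one sink with order polytopes, and they matched the planar framing triangulation with the canonical one. Liu, M\'esz\'aros, and St.~Dizier~\cite{LMS} extended the identification of polytopes to marked order polytopes. The triangulation in Lemma~\ref{lem:round} is Freudenthal's~\cite{Fre}, and combining it with partial sums is Stanley's idea for the hypersimplex~\cite{Sta}. Lam and Postnikov~\cite{LP} showed that it agrees, on alcoved polytopes, with Sturmfels' triangulation by interlacing sequences~\cite{Stu}; Lemma~\ref{lem:compat} is a form of that correspondence. What we add is the observation that compatibility of layerings is this interlacing relation, imposed on every vertical line.

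\subsection{Notation and Conventions}
Graphs are finite, may have parallel edges, and have no isolated vertices. Inequalities between vectors and the floor of a vector are taken coordinatewise. The all-ones vector is $\one$.

\section{Flow Polytopes and Layerings}\label{sec:back}

This section recalls the setting of~\cite{Ber25} and restates compatibility as a chain of inequalities.

\subsection{Lattice triangulations}
A \emph{triangulation} of a polytope is a set of simplices that is closed under taking faces, has the polytope as its union, and has any two members meeting in a common face. It is \emph{unimodular} if its simplices are lattice simplices of normalized volume one in their affine spans. It is \emph{regular} if its maximal simplices are the maximal domains of linearity of a convex piecewise affine function.

\subsection{Strongly planar balanced DAGs}
Let $\G$ be a DAG with edge set $E$. A \emph{flow of strength $S\geq0$} is a function $F:E\to\R_{\geq0}$ with outflow $S$ at each source, inflow $S$ at each sink, and equal inflow and outflow at every other (\emph{internal}) vertex. The flows of strength one are the \emph{unit flows}, and they form the polytope $\F_\G(1)$. The DAG is \emph{balanced} if a unit flow exists. It then has equally many sources and sinks, say $m$.

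A drawing of $\G$ without crossings is \emph{strongly planar} if every edge runs from left to right as the graph of a continuous function, the sources lie on one vertical line, and the sinks lie on another. (The definition in~\cite{Ber25} has further conditions, which we do not need.) From now on $\G$ is strongly planar and balanced, with sources $s_1,\dots,s_m$ and sinks $t_1,\dots,t_m$ numbered upward.

\subsection{Layerings}
A \emph{route} is a directed path from a source to a sink. Two routes are \emph{incompatible} if they share a subpath, possibly a single vertex, which one of them enters below the other and leaves above it. Otherwise they are \emph{compatible}. For routes with the same source, $p\preceq^+q$ means that $p=q$ or that $p$ takes the lower edge where they first separate. This is a total order on the routes from that source.

\begin{defn}[\cite{Ber25}]
A \emph{layering} $\p=\{p_1,\dots,p_m\}$ consists of pairwise compatible routes, with $p_i$ running from $s_i$ to $t_i$. Its \emph{indicator vector} $\J(\p)\in\Z^E$ counts the routes of $\p$ using each edge. We write $\p\preceq\q$ if all routes of $\p\cup\q$ are pairwise compatible and $p_i\preceq^+q_i$ for every $i$. Layerings $\p$ and $\q$ are \emph{compatible} if $\p\preceq\q$ or $\q\preceq\p$. A \emph{layering-clique} is a set $K$ of pairwise compatible layerings, and $\D_1(K)=\operatorname{conv}\{\J(\p):\p\in K\}$.
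\end{defn}

All routes are graphs of continuous functions on the same interval, and we write $p\leq q$ for the pointwise order. Routes meet only along shared subpaths, so $p$ and $q$ are incompatible exactly when $q-p$ changes sign. Compatible thus means comparable under $\leq$. Comparable routes are ordered by their sources, or by $\preceq^+$ if the sources agree. Hence routes $p_i$ from $s_i$ to $t_i$ form a layering exactly when $p_1\leq\dots\leq p_m$, and
\begin{equation}\label{eq:interlace}
\p\preceq\q\quad\Longleftrightarrow\quad p_1\leq q_1\leq p_2\leq q_2\leq\dots\leq p_m\leq q_m .
\end{equation}

\section{Framing Triangulations in Height Coordinates}\label{sec:tri}

We first express unit flows and compatibility through heights, and then round.

\subsection{Columns}
Draw a vertical line through every vertex, and subdivide each edge wherever it crosses one of these lines. This only repeats coordinates of flows and leaves the routes unchanged as curves, so we may assume it has been done.

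Let $V_0,\dots,V_n$ be the vertex sets on the successive lines, so that $V_0$ holds the sources and $V_n$ the sinks. The edges from $V_{k-1}$ to $V_k$ form the \emph{column} $E_k$. Order each $V_k$ and each $E_k$ upward. Since edges do not cross,
\begin{equation}\label{eq:planar}
e\leq f\text{ in }E_k\quad\Longrightarrow\quad\tail(e)\leq\tail(f)\ \text{ and }\ \head(e)\leq\head(f).
\end{equation}
A route $p$ has one edge $p(k)$ in each column, and $p\leq q$ means that $p(k)\leq q(k)$ for all $k$.

\begin{lemma}\label{lem:points}
The map $\J$ is a bijection from layerings to integer unit flows.
\end{lemma}
\begin{proof}
Each $\J(\p)$ is an integer unit flow. Conversely, let $F$ be an integer unit flow. Every column carries total flow $m$. List the edges of $E_k$ upward, with $e$ repeated $F(e)$ times, as $p_1(k)\leq\dots\leq p_m(k)$. This is the only possible choice of edges for a layering with indicator vector $F$.

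By~\eqref{eq:planar}, the heads in the $k$th list and the tails in the $(k+1)$st are both weakly increasing. By conservation they contain each vertex equally often, so they are the same sequence. Likewise the first tails are $s_1,\dots,s_m$ and the last heads are $t_1,\dots,t_m$. Hence each $p_i$ is a route from $s_i$ to $t_i$, and these routes form a layering.
\end{proof}

\subsection{Heights}

\begin{defn}
The \emph{height vector} $H(F)$ of $F\in\R^E$ is given by
\[
H(F)_e=\sum_{f\in E_k,\ f\geq e}F(f)\qquad(e\in E_k).
\]
Put $Q=H(\F_\G(1))$, and put $z(\p)=H(\J(\p))$ for a layering $\p$.
\end{defn}

The linear map $H$ is unitriangular, so it is an automorphism of both $\R^E$ and $\Z^E$. By Lemma~\ref{lem:points}, $z$ is a bijection from layerings to $Q\cap\Z^E$.

\begin{lemma}\label{lem:Q}
The polytope $Q$ is defined by conditions of the forms $x_e\geq0$, $x_e\geq x_f$, $x_e=x_f$, and $x_e=c$ with $c\in\Z$. Consequently, if $x\in Q$ and $0\leq\theta<1$, then $\lfloor x+\theta\one\rfloor\in Q$.
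\end{lemma}
\begin{proof}
Let $x=H(F)$. The condition $F\geq0$ says that $x$ is nonnegative and weakly decreases going up each column. Let $v^-$ and $v^+$ be the lowest edges entering and leaving $v\in V_k$. By~\eqref{eq:planar}, $x_{v^-}$ is the total inflow and $x_{v^+}$ the total outflow of the vertices $w\geq v$ in $V_k$. Taking partial sums of the flow equations down each $V_k$ therefore gives the equivalent system
\[
x_{v^-}=x_{v^+}\quad(v\text{ internal}),\qquad x_{s_i^+}=x_{t_i^-}=m+1-i\quad(1\leq i\leq m).
\]
The map $\xi\mapsto\lfloor\xi+\theta\rfloor$ is weakly increasing and fixes the integers, so it preserves all these conditions.
\end{proof}

\begin{lemma}\label{lem:compat}
Two layerings satisfy $\p\preceq\q$ if and only if $z(\p)\leq z(\q)\leq z(\p)+\one$.
\end{lemma}
\begin{proof}
For $e\in E_k$, the number $z(\p)_e\in\{0,\dots,m\}$ counts the terms of $p_1(k)\leq\dots\leq p_m(k)$ that are at least $e$. Hence
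\[
p_i(k)\geq e\quad\Longleftrightarrow\quad z(\p)_e>m-i,
\]
and the same holds for $\q$. So $p_i\leq q_i$ for all $i$ exactly when $z(\p)\leq z(\q)$, and $q_i\leq p_{i+1}$ for all $i<m$ exactly when $z(\q)\leq z(\p)+\one$. Now apply~\eqref{eq:interlace}.
\end{proof}

\subsection{Rounding}
A \emph{short chain} is a set of distinct points $z^1\leq\dots\leq z^l$ of $\Z^E$ with $z^l\leq z^1+\one$. Equivalently, any two of its points differ, up to sign, by a $0/1$ vector. The convex hulls of the short chains make up the \emph{Freudenthal triangulation} of $\R^E$. We prove the one fact about it that we need.

\begin{lemma}\label{lem:round}
Each $x\in\R^E$ is, in exactly one way, a convex combination with positive coefficients of the points of a short chain. The points are the values of the step function $\theta\mapsto\lfloor x+\theta\one\rfloor$ on $[0,1)$, and the coefficients are the lengths of its steps.
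\end{lemma}
\begin{proof}
These values form a short chain, and $x=\int_0^1\lfloor x+\theta\one\rfloor\,d\theta$. This proves existence.

Suppose that $x=\sum_ja_jz^j$ is any such combination, with $z^1\leq\dots\leq z^l$. Let $y$ be the step function on $[0,1)$ taking the values $z^1,\dots,z^l$ on successive intervals, closed on the left, of lengths $a_1,\dots,a_l$. For each $e$ there are $b\in\Z$ and $c\in(0,1]$ such that $y(\theta)_e$ equals $b$ for $\theta<c$ and $b+1$ for $\theta\geq c$. Integrating gives $x_e=b+1-c$, and so $y(\theta)_e=\lfloor x_e+\theta\rfloor$. This proves uniqueness.
\end{proof}

\begin{thm}\label{thm:main}
The sets $\D_1(K)$, for $K$ a layering-clique, form a unimodular triangulation of $\F_\G(1)$. Their images under $H$ are the convex hulls of the short chains in $Q$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:compat}, $z$ matches the layering-cliques with the short chains in $Q$. Since $H$ preserves the lattice, it suffices to show that the hulls of these chains triangulate $Q$ unimodularly.

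The successive differences in a short chain are nonzero $0/1$ vectors with disjoint supports. Its hull is therefore a unimodular simplex, whose faces are the hulls of its subchains. By Lemma~\ref{lem:Q}, the chain that Lemma~\ref{lem:round} assigns to a point of $Q$ lies in $Q$, so the simplices cover $Q$. If a point lies in the hulls of two short chains, then by uniqueness its own chain is contained in both. So the two hulls meet in the hull of the common subchain.
\end{proof}

\begin{cor}\label{cor:flows}
Each flow $F$ has a unique expression $F=\sum_{\p\in K}a_\p\J(\p)$ with $K$ a layering-clique and all $a_\p>0$. If $F$ is integral, so are the $a_\p$.
\end{cor}
\begin{proof}
In any such expression the coefficients sum to the strength $S$ of $F$. If $S=0$, then $F=0$ and $K$ is empty. Otherwise apply Lemmas~\ref{lem:Q}--\ref{lem:round} to $x=H(F)/S\in Q$. If $F$ is integral, then $S$ and $Sx$ are integral, so $\lfloor x+\theta\one\rfloor$ jumps only at multiples of $1/S$.
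\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Regularity}
Alcove triangulations are known to be regular~\cite{LP}. We include the standard argument.

\begin{prop}\label{prop:regular}
The framing triangulation is regular.
\end{prop}
\begin{proof}
Add a coordinate $x_0=0$, and consider the convex function
\[
\phi(x)=\sum_{e,f\in E\cup\{0\}}\ \sum_{c=-m}^{m}|x_e-x_f-c|
\]
on $Q\subseteq[0,m]^E$. On a short chain, $x_e-x_f$ takes at most two values, which are consecutive integers. So $\phi$ is affine on each simplex.

If $\p$ and $\q$ are incompatible, then by Lemma~\ref{lem:compat} some $x_e-x_f$ changes by at least two from $z(\p)$ to $z(\q)$. An integer $c$ lies strictly between its two values, so $\phi$ is not affine on the segment joining these points. Each maximal domain of linearity is a convex union of maximal simplices, and we have shown that its lattice points are pairwise compatible. It is therefore a single simplex.
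\end{proof}

\section{Adjacent Layering-cliques and the Framing Poset}\label{sec:poset}

We now identify each layering with its height vector. By the proof of Lemma~\ref{lem:compat}, $\p\leq\q$ means that $p_i\leq q_i$ for all $i$.

\subsection{Shuffles, rotations, and realignments}

\begin{lemma}\label{lem:step}
Consecutive members $\rr\prec\rr'$ of a maximal layering-clique differ in exactly one route.
\end{lemma}
\begin{proof}
Choose $i$ with $r_i\neq r'_i$. By~\eqref{eq:interlace}, replacing $r_i$ by $r'_i$ in $\rr$ gives a layering $\rr''\neq\rr$ with $\rr\leq\rr''\leq\rr'$. Inserting it leaves the chain short, so $\rr''=\rr'$ by maximality.
\end{proof}

Distinct maximal layering-cliques $K$ and $L$ are \emph{adjacent} if $K=M\sqcup\{\p\}$ and $L=M\sqcup\{\q\}$. The moves of~\cite[\S5]{Ber25} are as follows.

\begin{defn}
The clique $L$ is a \emph{down-realignment} of $K$ if $\p$ is greatest in $K$ and $\q$ is least in $L$. It is an \emph{up-realignment} if $\p$ is least and $\q$ is greatest.

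Suppose instead that $\p$ and $\q$ both lie between consecutive members $\rr\prec\rr'$ of $M$. Let $d$ be the index where $\p$ differs from $\rr$, and $u$ the index where it differs from $\rr'$.
\begin{enumerate}
\item $L$ is a \emph{shuffle} of $K$ if $u\neq d$ and $\q$ arises from $\p$ by replacing $p_d$ with $r_d$ and $p_u$ with $r'_u$. The shuffle is \emph{down} if $u<d$ and \emph{up} otherwise.
\item $L$ is a \emph{rotation} of $K$ if $u=d$ and $\q$ arises from $\p$ by replacing $p_d$ with a route $q_d$ incompatible with it. The rotation is \emph{down} if $q_d\prec^+p_d$ and \emph{up} otherwise.
\end{enumerate}
Exchanging $K$ and $L$ keeps the type of a move and reverses its direction.
\end{defn}

\begin{thm}\label{thm:moves}
If $K$ and $L$ are adjacent, then $L$ is a realignment, a shuffle, or a rotation of $K$.
\end{thm}
\begin{proof}
There are two maximal simplices, so $Q$ is not a point and $M\neq\emptyset$. By maximality, $\p$ and $\q$ are incompatible, and they are the only incompatible pair in $K\cup L$.

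Suppose that $\p$ and $\q$ are comparable under $\leq$. Then $K\cup L$ is a chain that is not short, so its two ends are incompatible. They are therefore $\p$ and $\q$, and the move is a realignment.

Now suppose that $\p$ and $\q$ are incomparable. Their coordinatewise minimum $\rr$ and maximum $\rr'$ lie in $Q$ by Lemma~\ref{lem:Q}. Each member of $M$ lies below both $\p$ and $\q$ or above both. It is thus the lowest or highest corner of a unit cube containing $\p$ and $\q$, and hence containing $\rr$ and $\rr'$. So $\rr$ and $\rr'$ are compatible with all of $M$ and, as $M\neq\emptyset$, with $\p$. By maximality of $K$ they belong to $M$, where they are consecutive.

By Lemma~\ref{lem:step}, $\p$ and $\q$ give two ways of passing from $\rr$ to $\rr'$ in two steps, each raising one route. If $u\neq d$, they raise the same two routes in opposite orders, which is a shuffle. If $u=d$, then $\rr\leq\q\leq\rr'$ forces $q_i=p_i$ for $i\neq d$. The routes $p_d$ and $q_d$ are then incomparable, which is a rotation.
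\end{proof}

\subsection{The framing poset}

\begin{cor}\label{cor:poset}
The reflexive and transitive closure of the down moves is a partial order on maximal layering-cliques.
\end{cor}
\begin{proof}
As in~\cite[\S6]{Ber25}, order the layerings totally by comparing them under $\preceq^+$ at the largest index where they differ. A down move replaces $\p$ by a layering $\q$ that is earlier in this order. For a rotation this is the definition. For a shuffle the largest differing index is $d$, and $q_d=r_d\leq p_d$. For a realignment, $\q\leq\p$. So every down move lowers the sum of the positions of the members of the clique, and there is no cycle of down moves.
\end{proof}

\section{Future Directions and Obstacles}\label{sec:future}

The proof rests on~\eqref{eq:planar}, which says that one order on each column serves for both heads and tails. Some such hypothesis is needed: for the complete bipartite graph $K_{3,3}$, no pairwise compatibility relation on lattice points yields a triangulation~\cite[\S7]{Ber25}. The \emph{well-ordered} framing triangulations of~\cite{Ber26} do come from a pairwise relation, but they need not be planar, and our argument does not reach them.

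\begin{question}
Is every well-ordered framing triangulation regular?
\end{question}

\end{document}
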